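\documentclass{amsart}
\usepackage{mathptmx, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\tr{{\operatorname{tr}}}
\def\ini{\operatorname{in}}
\def\SO{\operatorname{SO}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\tilde{\widetilde}

\begin{document}
\title[Reciprocity yields nonunimodal $h$-vectors]{Lattice point reciprocity yields nonunimodal $h$-vectors\\ for the special orthogonal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $Y$ a $2m\times(2m+2)$ matrix of indeterminates, consider the algebra generated by the inner products of the columns of $Y$ and by its maximal minors; over an infinite field of characteristic other than two, this is the invariant ring of the special orthogonal group. Conca, Singh, and Varbaro proved that its $h$-vector is not unimodal when $m\ge2$. We give an elementary proof that uses no theory of determinantal rings, class groups, or canonical modules: a lemma on vectors in the plane identifies the initial monomials, and Stanley's reciprocity theorem for a cone then forces the entire $h$-vector. The argument is valid over every field.
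\end{abstract}
\maketitle

\section{Introduction}

Let $Y=(y_{ij})$ be a $t\times n$ matrix of indeterminates over a field $K$, where $1\le t\le n$. Write $R$ for the $K$-algebra generated by the entries of $Y^\tr Y$, and $M$ for the $R$-submodule of $K[Y]$ generated by the maximal minors of $Y$. A product of two maximal minors is a minor of~$Y^\tr Y$, so the $K$-algebra generated by both kinds of elements is $\tilde R=R+M$. A monomial occurring in an element of $R$ has even degree in each row of $Y$, while one occurring in an element of $M$ has odd degree in each row. Thus
\[
\tilde R\ =\ R\oplus M.
\]
If $K$ is infinite and its characteristic is not two, $\tilde R$ is the ring of invariants of $\SO_t(K)$ acting on $Y$ by left multiplication, see \cite{DP, Richman} or Remark~\ref{remark:fft}.

The main theorem of Conca, Singh, and Varbaro \cite[Theorem~4.2]{CSV} says that the $h$-vector of $\tilde R$ is not unimodal for $t=2m\ge4$ and $n=t+2$. Their proof presents $R$ as a symmetric determinantal ring, and identifies $M$ with a shift of its canonical module. It draws on the Cohen-Macaulay property of $R$ \cite{Kutz}, its class group and canonical module \cite{Goto1, Goto2}, its $a$-invariant \cite{Barile, Conca}, and its $h$-polynomial in codimension three \cite{Conca}.

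The proof given here needs none of these results, nor the relations among the generators of $R$. The Hilbert series of $R$ and $M$ count lattice points of one cone, with even and with odd row sums respectively. A translation takes the odd points to the even interior points, so reciprocity makes the two numerators reverses of one another. Since $M$ begins in degree~$m$, this bounds the degree of the numerator for $R$; up to that degree, $R$ has the Hilbert function of a polynomial ring. Both numerators are thereby determined. Apart from textbook facts, the only result quoted in this argument is Stanley's reciprocity theorem.

The initial monomials that we use are known. Bruns, R\"omer, and Wiebe \cite[Remark~3.10]{BRW} studied $R$ through its initial algebra, and Miyazaki \cite{Miyazaki} did the same for~$\tilde R$, using the standard monomial theory of \cite{DP}. Earlier, Richman \cite[\S4]{Richman} treated the invariants of $\SO_t$ by leading monomials, starting with $\SO_2$. We follow that reduction, and settle the two-row case in a few lines by the classical device behind the Clebsch-Gordan formula: divide by a determinant, and set two vectors equal. The use of the decomposition $R\oplus M$, and the final comparison of two coefficients, are as in \cite{CSV}.

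Section~\ref{section:initial} determines the initial monomials, and Section~\ref{section:reciprocity} derives the reciprocity law; it also recovers the $a$-invariant and the singularities of $\tilde R$, i.e., \cite[Theorem~3.1]{CSV}. The $h$-vector is computed in Section~\ref{section:h}. The field $K$ is arbitrary throughout, so the characteristic hypothesis in both theorems of \cite{CSV} is removed.

\section{Initial monomials and tableaux}
\label{section:initial}

We use the lexicographic order on $K[Y]$ with
\[
y_{11}>\dots>y_{1n}>y_{21}>\dots>y_{2n}>\dots>y_{tn},
\]
for which the initial monomial of a minor of $Y$ is the product along its main diagonal. To a monomial $y^a=\prod y_{ij}^{a_{ij}}$ attach the left-justified array whose $i$-th row is weakly increasing and contains $a_{ij}$ copies of $j$. This array is a semistandard tableau, meaning that each entry below the first row has a strictly smaller entry directly above it, if and only if
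\begin{equation}
\label{equation:tableau}
\sum_{j\le k}a_{i+1,j}\ \le\ \sum_{j<k}a_{ij}\qquad\text{ for all }1\le i<t\text{ and }1\le k\le n.
\end{equation}
In that case we call $y^a$ a \emph{tableau monomial}. Each of these inequalities involves just two rows, so we begin with vectors $w_j=(u_j,v_j)$ in the plane. A \emph{rotation} is a substitution
\[
(u_j,v_j)\longmapsto(cu_j+sv_j,\ -su_j+cv_j)\quad\text{ for all }j,\qquad\text{ where }c^2+s^2=1.
\]

\begin{lemma}
\label{lemma:plane}
Let $f(w_1,\dots,w_n)$ be a nonzero polynomial over an algebraically closed field that is fixed by all rotations. If $u^av^b$ is its initial monomial for the lexicographic order with $u_1>\dots>u_n>v_1>\dots>v_n$, then
\[
b_1+\dots+b_k\ \le\ a_1+\dots+a_{k-1}\qquad\text{ for }1\le k\le n.
\]
\end{lemma}

\begin{proof}
Rotations preserve the degree in each $w_j$, so we may assume that $f$ is homogeneous in each $w_j$. Any vector with $u_1^2+v_1^2=r^2\neq0$ is rotated to $(r,0)$ by $(c,s)=(u_1/r,\,v_1/r)$. A nonzero invariant therefore cannot vanish identically on $v_1=0$, i.e., it has terms free of~$v_1$. Such terms have the highest possible power of $u_1$, so $b_1=0$. This settles the case $n=1$, and we proceed by induction on $n$.

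The determinant $\delta=u_1v_2-u_2v_1$ is invariant, and its initial monomial $u_1v_2$ satisfies the inequalities. As these are preserved by products, we may assume that $\delta$ does not divide $f$. Then the invariant
\[
g\ =\ f(w_2,w_2,w_3,\dots,w_n)
\]
is nonzero. Indeed, otherwise $f$ would vanish whenever $w_1$ is a scalar multiple of $w_2$, by homogeneity, and hence on a dense subset of the irreducible hypersurface $\delta=0$.

By the first paragraph, $g$ has terms free of $v_2$. Replacing $u_1$ by $u_2$ is an order-preserving bijection from the terms of $f$ free of $v_1,v_2$ to the terms of $g$ free of $v_2$, since the exponents of $u_1,u_2$ in the former are fixed by homogeneity. These terms are larger than all other terms of $f$ and of $g$ respectively. Hence $b_1=b_2=0$ and
\[
\ini(g)\ =\ u_2^{a_1+a_2}\prod_{j\ge3}u_j^{a_j}v_j^{b_j}.
\]
The inequalities for $k\ge3$ are now the inductive hypothesis for $g$.
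\end{proof}

\begin{proposition}
\label{proposition:initial}
The initial monomials of the nonzero elements of $R$, respectively $M$, are the tableau monomials whose row degrees are all even, respectively all odd.
\end{proposition}

\begin{proof}
Let $f$ be a nonzero element of $\tilde R$, and fix $i<t$. Write $f=\sum_\mu f_\mu\,\mu$, where the $f_\mu$ are polynomials in rows $i$ and $i+1$, and the $\mu$ are distinct monomials in the other rows. Rotations of these two rows, over $\overline K$, fix the generators of $\tilde R$, and hence fix each $f_\mu$. Since $\ini(f)=\ini(f_\mu)\,\mu$ for some $\mu$, Lemma~\ref{lemma:plane} gives \eqref{equation:tableau} for $\ini(f)$. The parity of the row degrees was noted in the introduction.

Conversely, for $J=\{j_1<\dots<j_r\}$ with $r\le t$, set $y_J=y_{1j_1}\cdots y_{rj_r}$. A tableau monomial is the product of the $y_J$, with $J$ running over the columns of its tableau. If $|I|=|J|=r$, the Cauchy-Binet formula gives
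\[
\det(Y^\tr Y)_{I,J}\ =\ \sum_{|L|=r}\det Y_{L,I}\,\det Y_{L,J},
\]
and this element of $R$ has initial monomial $y_Iy_J$, coming from $L=\{1,\dots,r\}$. When all rows of a tableau have even length, its columns fall into pairs of equal height, so its monomial is the initial monomial of a product of such minors. When all $t$ rows have odd length, the first column is the diagonal of a maximal minor of $Y$, and removing it leaves even rows.
\end{proof}

\begin{remark}
\label{remark:fft}
Suppose that $K$ is infinite, of characteristic other than two, and that $f\neq0$ is fixed by $\SO_t(K)$. Changing the signs of two rows shows that the row degrees of $\ini(f)$ have the same parity. As $\SO_2(K)$ is dense in the conic $\SO_2(\overline K)$, the first paragraph of the proof applies to $f$. Thus $\ini(f)$ is the initial monomial of an element of $\tilde R$; subtracting and repeating shows that $f\in\tilde R$. So $\tilde R$ is the full invariant ring.
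\end{remark}

\section{Reciprocity and the \texorpdfstring{$a$}{a}-invariant}
\label{section:reciprocity}

We recall the following from \cite{Stanley74}, see also \cite[Theorem~4.3]{BR}.

\begin{theorem}[Stanley]
\label{theorem:stanley}
Let $\Lambda$ be a lattice in a real vector space of dimension $d$, and $C$ a rational polyhedral cone with nonempty interior $C^\circ$. Let $a\mapsto|a|$ be a linear form that is integral on $\Lambda$ and positive on $C\smallsetminus\{0\}$. Then
\[
F(z)=\sum_{a\in C\cap\Lambda}z^{|a|}\qquad\text{ and }\qquad F^\circ(z)=\sum_{a\in C^\circ\cap\Lambda}z^{|a|}
\]
are rational functions, and $F(1/z)=(-1)^dF^\circ(z)$.
\end{theorem}

The pole of $F$ at $z=1$ has order $d$, since the number of points of $C\cap\Lambda$ with $|a|\le k$ grows like $k^d$.

Take $C$ to be the cone of nonnegative real $t\times n$ matrices satisfying \eqref{equation:tableau}, with $|a|$ the sum of the entries; this is the Gelfand-Tsetlin cone, written in terms of exponents. By induction on $i$, the inequalities force $a_{ij}=0$ for $j<i$. Let $V$ be the space of matrices with these zeros, which has dimension
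\[
d\ =\ tn-\binom t2.
\]
Within $V$, the cone $C$ is the locus where the linear forms
\[
a_{tt},\qquad a_{ij}\ \ (i<j),\qquad \sum_{j<k}a_{ij}-\sum_{j\le k}a_{i+1,j}\ \ (i<t,\ i<k\le n)
\]
are nonnegative; note that those with $k=i+1$ give $a_{11}\ge\dots\ge a_{tt}$. Every one of these forms has the value $1$ at
\[
\gamma\ =\ \begin{pmatrix}
t & 1 & \cdots & 1 & 1 & \cdots & 1\\
0 & t-1 & \cdots & 1 & 1 & \cdots & 1\\
\vdots & & \ddots & \vdots & \vdots & & \vdots\\
0 & 0 & \cdots & 1 & 1 & \cdots & 1
\end{pmatrix},
\]
where $\gamma_{ii}=t+1-i$ and $\gamma_{ij}=1$ for $i<j$. Consequently $C$ has nonempty interior in $V$, and an integer matrix $a\in V$ lies in $C^\circ$ exactly when $a-\gamma$ lies in $C$. The $i$-th row of $\gamma$ has sum $n+t+1-2i$, so $|\gamma|=tn$.

Give $R$, $M$, and $\tilde R$ the grading inherited from $K[Y]$, and write $H$ for Hilbert series. A graded subspace of $K[Y]$ has as many initial monomials in each degree as its dimension in that degree. By Proposition~\ref{proposition:initial}, the series $H_R$ and $H_M$ thus count the integer points of $C$ with all row sums even, and with all row sums odd. Let $\Lambda$ be the lattice of integer matrices in $V$ with even row sums. Then $H_R=F$, so $\dim R=d$. If $n\equiv t\bmod 2$, the row sums of $\gamma$ are odd, so subtracting $\gamma$ maps $C^\circ\cap\Lambda$ bijectively onto the points counted by $H_M$. Theorem~\ref{theorem:stanley} yields
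\begin{equation}
\label{equation:reciprocity}
H_R(1/z)\ =\ (-1)^d\,z^{tn}\,H_M(z)\qquad\text{ for }n\equiv t\bmod 2.
\end{equation}

This completes the preparation for Section~\ref{section:h}. We pause to record that the same cone gives the ring-theoretic properties in \cite[Theorem~3.1]{CSV}; they are not used later.

\begin{theorem}
\label{theorem:singularities}
Over any field, $\tilde R$ is a normal Gorenstein domain with $a(\tilde R)=-tn$. It has rational singularities in characteristic zero, and is $F$-regular in positive characteristic.
\end{theorem}

\begin{proof}
Let $\Lambda'$ be the lattice of integer matrices in $V$ whose row sums all have the same parity. By Proposition~\ref{proposition:initial}, the initial algebra of $\tilde R$ is the normal affine semigroup ring $K[C\cap\Lambda']$. A subalgebra of a polynomial ring with a finitely generated normal initial algebra is normal and Cohen-Macaulay; it has rational singularities in characteristic zero, and is $F$-rational otherwise \cite[Corollary~2.3]{CHV}. Since $\gamma\in\Lambda'$, Theorem~\ref{theorem:stanley} gives
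\[
H_{\tilde R}(1/z)\ =\ (-1)^d\,z^{tn}\,H_{\tilde R}(z).
\]
A graded Cohen-Macaulay domain with such a functional equation is Gorenstein \cite[Theorem~4.4]{Stanley78}, and its $a$-invariant is the degree of the Hilbert series, here $-tn$. Lastly, an $F$-rational Gorenstein ring is $F$-regular \cite[Corollary~4.7]{HH}.
\end{proof}

This route to the singularities of $\tilde R$ is due to Miyazaki \cite{Miyazaki}, who also gives a Gorenstein criterion; $F$-regularity was first obtained by Hashimoto \cite{Hashimoto}.

\section{The \texorpdfstring{$h$}{h}-vector}
\label{section:h}

Lattice path descriptions of the Hilbert series are available for $R$ in \cite{Conca}, and for $\tilde R$ over the complex numbers in \cite{EH}. When $n=t+2$, no enumeration turns out to be necessary.

Suppose that $t=2m$, and halve all degrees. Then $R$ is standard graded, and $M$ is generated over it by finitely many elements of degree $m$. Hence
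\[
H_{\tilde R}(z)\ =\ \frac{h_0+h_1z+\dots+h_kz^k}{(1-z)^d}\qquad\text{ with }h_k\neq0.
\]
The sequence $(h_0,\dots,h_k)$ is the \emph{$h$-vector} of $\tilde R$, and it is \emph{unimodal} if it first weakly increases and then weakly decreases. The interest of the question comes from the conjecture of Hibi and Stanley that standard graded Gorenstein domains have unimodal $h$-vectors; see \cite[Conjecture~4(a)]{Stanley89}, and \cite{HM} for a recent account. By Theorem~\ref{theorem:singularities} and the result below, it does not extend to Gorenstein normal domains that are only finite over a standard graded subring. This was discovered in \cite{CSV}.

\begin{theorem}
\label{theorem:main}
Let $K$ be any field, and $Y$ a $2m\times(2m+2)$ matrix of indeterminates. Grade $\tilde R$ so that the entries of $Y^\tr Y$ have degree $1$ and the maximal minors of $Y$ have degree $m$. Then
\[
H_{\tilde R}(z)\ =\ \frac{p(z)+z^{3m}p(1/z)}{(1-z)^{2m^2+5m}},\qquad\text{ where }\ p(z)=\sum_{i=0}^{2m}\binom{i+2}{2}z^i.
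\]
In particular, the $h$-vector of $\tilde R$ fails to be unimodal for each $m\ge2$.
\end{theorem}

\begin{proof}
Here $n=2m+2$ and $d=2m^2+5m=\binom{n+1}{2}-3$. Since $R$ is standard graded of dimension $d$, we may write $H_R(z)=q(z)/(1-z)^d$ with $q$ a polynomial. With degrees halved, \eqref{equation:reciprocity} reads
\[
H_M(z)\ =\ (-1)^d\,z^{-m(2m+2)}\,H_R(1/z)\ =\ \frac{z^{3m}q(1/z)}{(1-z)^d}.
\]
As $M$ vanishes in degrees below $m$, it follows that $\deg q\le2m$.

By Proposition~\ref{proposition:initial}, the dimension of $R_e$ is the number of tableaux with entries in $\{1,\dots,n\}$ that have $2e$ boxes, rows of even length, and at most $2m$ rows. For $e\le2m$ the last condition is automatic, so this number is unchanged if $Y$ is replaced by an $n\times n$ matrix. For a square matrix, $R$ is a polynomial ring, because its dimension $n^2-\binom n2=\binom{n+1}{2}$ equals its number of generators. Therefore, modulo $z^{2m+1}$,
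\[
q(z)\ \equiv\ \frac{(1-z)^d}{(1-z)^{\binom{n+1}{2}}}\ =\ \frac1{(1-z)^3}\ \equiv\ p(z).
\]
Both $q$ and $p$ have degree at most $2m$, so $q=p$. Adding $H_R$ and $H_M$ gives the formula.

The $h$-vector is thus a palindrome $(h_0,\dots,h_{3m})$, with $h_i=\binom{i+2}{2}+\binom{3m-i+2}{2}$ in the range $m\le i\le2m$. Hence
\[
h_{2m}-h_{m+1}\ =\ h_m-h_{m+1}\ =\ (2m+1)-(m+2)\ =\ m-1.
\]
For $m\ge2$ one has $m<m+1<2m$ and $h_m>h_{m+1}<h_{2m}$, which rules out unimodality. For instance, $m=2$ and $m=3$ give
\[
(1,\,3,\,21,\,20,\,21,\,3,\,1)\qquad\text{ and }\qquad(1,\,3,\,6,\,38,\,36,\,36,\,38,\,6,\,3,\,1).\qedhere
\]
\end{proof}

\begin{thebibliography}{BRW}

\bibitem[Ba]{Barile} M.~Barile, \emph{The Cohen-Macaulayness and the $a$-invariant of an algebra with straightening laws on a doset}, Comm. Algebra \textbf{22} (1994), 413--430.

\bibitem[BR]{BR} M.~Beck and S.~Robins, \emph{Computing the continuous discretely}, Springer, New York, 2007.

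\bibitem[BRW]{BRW} W.~Bruns, T.~R\"omer, and A.~Wiebe, \emph{Initial algebras of determinantal rings, Cohen-Macaulay and Ulrich ideals}, Michigan Math. J. \textbf{53} (2005), 71--81.

\bibitem[Co]{Conca} A.~Conca, \emph{Symmetric ladders}, Nagoya Math. J. \textbf{136} (1994), 35--56.

\bibitem[CHV]{CHV} A.~Conca, J.~Herzog, and G.~Valla, \emph{Sagbi bases with applications to blow-up algebras}, J. Reine Angew. Math. \textbf{474} (1996), 113--138.

\bibitem[CSV]{CSV} A.~Conca, A.~K.~Singh, and M.~Varbaro, \emph{Invariant rings of the special orthogonal group have nonunimodal $h$-vectors}, J. Algebra Appl. \textbf{24} (2025), paper no.~2540001; arXiv:2406.14439.

\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976), 330--354.

\bibitem[EH]{EH} W.~Q.~Erickson and M.~Hunziker, \emph{Stanley decompositions of rings of invariants and certain highest weight Harish-Chandra modules}, arXiv:2310.04581.

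\bibitem[Go1]{Goto1} S.~Goto, \emph{The divisor class group of a certain Krull domain}, J. Math. Kyoto Univ. \textbf{17} (1977), 47--50.

\bibitem[Go2]{Goto2} S.~Goto, \emph{On the Gorensteinness of determinantal loci}, J. Math. Kyoto Univ. \textbf{19} (1979), 371--374.

\bibitem[Ha]{Hashimoto} M.~Hashimoto, \emph{Good filtrations of symmetric algebras and strong $F$-regularity of invariant subrings}, Math. Z. \textbf{236} (2001), 605--623.

\bibitem[HM]{HM} T.~Hibi and S.~Miyashita, \emph{Standard graded nearly Gorenstein Ehrhart rings have unimodal $h$-vectors}, arXiv:2611.31151.

\bibitem[HH]{HH} M.~Hochster and C.~Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem[Ku]{Kutz} R.~E.~Kutz, \emph{Cohen-Macaulay rings and ideal theory in rings of invariants of algebraic groups}, Trans. Amer. Math. Soc. \textbf{194} (1974), 115--129.

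\bibitem[Mi]{Miyazaki} M.~Miyazaki, \emph{Doset Hibi rings with an application to invariant theory}, arXiv:0901.1052.

\bibitem[Ri]{Richman} D.~R.~Richman, \emph{The fundamental theorems of vector invariants}, Adv. Math. \textbf{73} (1989), 43--78.

\bibitem[St1]{Stanley74} R.~P.~Stanley, \emph{Combinatorial reciprocity theorems}, Adv. Math. \textbf{14} (1974), 194--253.

\bibitem[St2]{Stanley78} R.~P.~Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. \textbf{28} (1978), 57--83.

\bibitem[St3]{Stanley89} R.~P.~Stanley, \emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry}, Ann. New York Acad. Sci. \textbf{576} (1989), 500--535.

\end{thebibliography}

\end{document}
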